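\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Red}{\mathcal{R}}

\title[Galois' Theorem for the Murru--Romeo algorithm]{A simple proof of Galois' Theorem for the Murru--Romeo algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murru and Romeo introduced a $p$--adic continued fraction algorithm that alternates two floor functions. They proved for it an analogue of Galois' Theorem on pure periodicity, and deduced that a periodic expansion of the square root of an integer prime to $p$ has pre-period one. We give a short, self-contained proof of these results. After a rescaling, the algorithm is the iteration of a single map. This map sends the set of reduced quadratic irrationals injectively into itself, and the orbit of every quadratic irrational enters this set. The proof needs no convergents and no separate treatment of even and odd steps. It also gives the exact pre-period of every periodic expansion.
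\end{abstract}

\maketitle

\section{Introduction}
Two classical theorems describe the periodic continued fractions of real numbers. By Lagrange's Theorem they are the expansions of the quadratic irrationals, and by Galois' Theorem \cite{GAL} the period starts at once exactly when the number is greater than $1$ and its conjugate lies in $(-1,0)$. The search for a similar theory in $\Q_p$ goes back to Mahler, and has led to the algorithms of Schneider, Ruban and Browkin; see the survey \cite{ROM}. For Browkin's first algorithm \cite{BI}, known as \textit{Browkin I}, the analogue of Lagrange's Theorem is undecided (see \cite{BMU}). The analogue of Galois' Theorem is due to Bedocchi \cite{BEI}, and a simpler proof was found by Capuano, Murru and Terracini \cite{CMT}.

Let $p$ be an odd prime. Each $\alpha\in\Q_p$ is uniquely a series $\sum_{i\geq -r}a_ip^i$ with integer digits $|a_i|\leq\frac{p-1}{2}$. Browkin's floor functions \cite{BI,BII} are the truncations
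\[s(\alpha)=\sum_{i\leq 0}a_ip^i,\qquad t(\alpha)=\sum_{i\leq -1}a_ip^i.\]
Murru and Romeo \cite{MR} modified Browkin's second algorithm, \textit{Browkin II}, and expanded $\alpha_0=\alpha$ as $[b_0,b_1,\ldots]$ by the rule
\begin{equation}\label{alg}
\begin{cases}
b_n=s(\alpha_n) & \textup{if $n$ is even}\\
b_n=t(\alpha_n) & \textup{if $n$ is odd}\\
\alpha_{n+1}=\frac{1}{\alpha_n-b_n},
\end{cases}
\end{equation}
which stops when $\alpha_n=b_n$. Their main result is an analogue of Galois' Theorem for Algorithm \eqref{alg}, together with the resulting determination of the pre-periods of square roots.

In this paper we give a simpler proof of that result. In Section \ref{sec: known} we state it and compare our argument with the earlier ones. In Section \ref{sec: new} we show that the two alternating steps of \eqref{alg} are the same step in different coordinates. From this we obtain the finiteness of the expansions of rational numbers (Section \ref{sub: fini}), Galois' Theorem with an exact formula for the pre-period (Section \ref{sub: per}), and the case of square roots (Section \ref{sub: sqrt}). No result from the literature is used in the proofs. Section \ref{sec: ex} contains two examples.

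\section{Some difficulties in the known proof}\label{sec: known}
We write $v_p$ for the $p$--adic valuation, $|\cdot|_p$ for the $p$--adic norm and $|\cdot|$ for the Euclidean one. If $\alpha\in\Q_p$ is a quadratic irrational, $\overline{\alpha}\in\Q_p$ is its conjugate over $\Q$. An infinite expansion is \emph{periodic from the index $h$} if there is $k\geq1$ with $b_{n+k}=b_n$ for all $n\geq h$. The least such $h$ is the \emph{pre-period}, and the expansion is \emph{purely periodic} if the pre-period is $0$. The \emph{switched algorithm} is \eqref{alg} with $s$ and $t$ exchanged.

These are the statements that we are going to prove.

\begin{Theorem}[\cite{MR}, Section 3.2]\label{thm: galois}
Suppose that Algorithm \eqref{alg} gives a periodic expansion of $\alpha\in\Q_p$. Then $\alpha$ is a quadratic irrational, and the expansion is purely periodic if and only if
\[|\alpha|_p\geq1,\qquad|\overline{\alpha}|_p<1.\]
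\end{Theorem}

\begin{Theorem}[\cite{MR}, Section 3.3]\label{thm: sqrt}
Let $D\in\Q$ be a non-square with $\sqrt D\in\Q_p$, and suppose that Algorithm \eqref{alg} gives a periodic expansion of $\sqrt D$. Then the pre-period is $1$ if $v_p(\sqrt D)\leq0$, and it is $2$ if $v_p(\sqrt D)>0$. In the second case the expansion consists of $0$ followed by the expansion of $\sqrt D/D$ under the switched algorithm.
\end{Theorem}

The only proof of these theorems that we know is the one in \cite{MR}, which follows the treatment of \textit{Browkin II} in \cite{MRS}. Its first difficulty is the alternation. Valuations are followed separately along the even and the odd indices, and even and odd pre-periods are excluded by means of two different lemmas, on the values of $s$ and of $t$. Theorem \ref{thm: sqrt} then requires a second Galois' Theorem, for the switched algorithm.

The second difficulty is the necessity of the condition $|\overline{\alpha}|_p<1$. It rests on the formula $|\overline{\alpha}|_p=1/|b_{k-1}|_p$, for which \cite{MR} refers to \cite{BEI,MRS}. That formula is obtained by writing the minimal polynomial of $\alpha$ in terms of convergents and computing the valuations of their numerators and denominators. The proof for \textit{Browkin I} in \cite[Propositions 3.3 and 3.4]{CMT} also passes through the convergents, and identifies $-1/\overline{\alpha}$ with the continued fraction having the reversed period.

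We remove the first difficulty by a rescaling. This is an ordinary equivalence transformation of continued fractions, and $p$--adic maps with powers of $p$ as numerators are familiar (see \cite{RY}), but we have not found it applied to Algorithm \eqref{alg}. We remove the second difficulty by looking at the first index where the expansions of $\alpha$ and $\overline{\alpha}$ differ. This idea appears in \cite[Propositions 2.1 and 3.2]{CMT}, where it serves to bound the pre-period for \textit{Browkin I}. Here it replaces the computation with convergents and gives the pre-period exactly. What we keep from the earlier proofs is the classical backward step, used in \cite{MRS,MR}, which becomes the injectivity in Lemma \ref{lem: red}.

\section{The new proof}\label{sec: new}
By the uniqueness of the digits, for all $x,y\in\Q_p$ we have
\begin{equation}\label{eq: t}
x-t(x)\in\Z_p,\qquad\qquad t(x)=t(y)\iff x-y\in\Z_p.
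\end{equation}
Since valuations are integers, for all nonzero $z\in\Q_p$ we have
\begin{equation}\label{eq: swap}
z\in\Z_p\iff\frac{1}{pz}\notin\Z_p.
\end{equation}
For $x\neq t(x)$, define
\[T(x)=\frac{1}{p\,(x-t(x))}.\]
By \eqref{eq: t} and \eqref{eq: swap}, the map $T$ takes no value in $\Z_p$.

Given the expansion of $\alpha$ by Algorithm \eqref{alg}, we divide by $p$ at the even indices:
\[(x_n,c_n)=\begin{cases}(\alpha_n/p,\ b_n/p)&\textup{if $n$ is even}\\(\alpha_n,\ b_n)&\textup{if $n$ is odd.}\end{cases}\]
From $s(px)=p\,t(x)$ we get $c_n=t(x_n)$. Exactly one of $n$ and $n+1$ is even, so the relation $\alpha_{n+1}(\alpha_n-b_n)=1$ reads $p\,x_{n+1}(x_n-c_n)=1$. Thus the algorithm is
\begin{equation}\label{eq: orbit}
x_0=\alpha/p,\qquad c_n=t(x_n),\qquad x_{n+1}=T(x_n),
\end{equation}
and it stops when $x_n=c_n$. We keep this notation in the rest of the paper.

\subsection{Finiteness}\label{sub: fini}
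The termination of the algorithm on $\Q$ was proved in \cite[Section 3.1]{MR}. We need it only to know that a periodic expansion comes from an irrational number. As in \cite{BI}, the reason for it is the Euclidean size of the partial quotients. For logarithmic bounds for related algorithms, see \cite{WD}.

\begin{Theorem}\label{thm: fini}
Let $\alpha=u_0/u_1$ with $u_0,u_1\in\Z$, and let $H=\max\{|u_0|,|u_1|\}$. Then Algorithm \eqref{alg} stops at an index $n\leq2\log_{6/5}H$.
\end{Theorem}
\begin{proof}
Suppose that $x_n=u_n/(pu_{n+1})$ with $u_n,u_{n+1}\in\Z$, as is the case for $n=0$, and put
\[u_{n+2}=(x_n-c_n)u_{n+1}=\frac{u_n}{p}-c_nu_{n+1}.\]
The first expression lies in $\Z_p$ and the second in $\Z[1/p]$, so $u_{n+2}\in\Z$. If $u_{n+2}=0$ the algorithm stops, and otherwise $x_{n+1}=u_{n+1}/(pu_{n+2})$. Since $p\geq3$ and $|c_n|\leq\frac{p-1}{2}\sum_{i\geq1}p^{-i}=\frac12$, we have $|u_{n+2}|\leq\frac56\max\{|u_n|,|u_{n+1}|\}$. Hence $1\leq|u_{n+1}|\leq(5/6)^{n/2}H$ whenever $x_n$ is defined.
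\end{proof}

\subsection{Periodicity}\label{sub: per}
We begin with the standard facts that an expansion determines the number and that a periodic expansion comes from a quadratic irrational.

\begin{Lemma}\label{lem: sep}\
\begin{enumerate}
\item[(i)] If $x,y\in\Q_p\setminus\Q$ and $t(T^nx)=t(T^ny)$ for all $n\geq0$, then $x=y$.
\item[(ii)] The expansion of $\alpha$ is periodic from the index $h$ if and only if $x_{h+k}=x_h$ for some $k\geq1$. In this case $\alpha$ is a quadratic irrational.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $t(x)=t(y)=c$, then $x-c$ and $y-c$ lie in $\Z_p$, so
\[|Tx-Ty|_p=\frac{p\,|x-y|_p}{|x-c|_p\,|y-c|_p}\geq p\,|x-y|_p.\]
Iterating and using \eqref{eq: t}, we get $p^n|x-y|_p\leq|T^nx-T^ny|_p\leq1$ for all $n$. Hence $x=y$.

(ii) Under either condition the expansion is infinite, so $\alpha\notin\Q$ by Theorem \ref{thm: fini}. In both we may double $k$ and so take it even. Then $b_{n+k}=b_n$ means $c_{n+k}=c_n$, and the equivalence follows from (i) applied to $x_h$ and $x_{h+k}$.

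In this case $x_h$ is fixed by the composition of the maps $g_n(z)=1/(p(z-c_n))$, $h\leq n<h+k$. This M\"obius transformation has rational coefficients, and it is not the identity because $|g_n'(x_n)|_p\geq p$ for every $n$. Therefore $\Q(\alpha)=\Q(x_h)$ is a quadratic field.
\end{proof}

\begin{Definition}
A quadratic irrational $x\in\Q_p$ is \emph{reduced} if $x\notin\Z_p$ and $\overline{x}\in\Z_p$. We denote by $\Red$ the set of reduced quadratic irrationals.
\end{Definition}

The next lemma is the core of the proof.

\begin{Lemma}\label{lem: red}
Let $x\in\Q_p$ be a quadratic irrational.
\begin{enumerate}
\item[(i)] $Tx\in\Red$ if and only if $t(x)\neq t(\overline{x})$.
\item[(ii)] $T$ maps $\Red$ injectively into itself.
\item[(iii)] There is a least $m\geq0$ with $t(T^mx)\neq t(T^m\overline{x})$, and $m+1$ is the least $n\geq1$ with $T^nx\in\Red$.
\end{enumerate}
\end{Lemma}
\begin{proof}
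(i) We always have $Tx\notin\Z_p$. By \eqref{eq: swap}, its conjugate $1/(p(\overline{x}-t(x)))$ lies in $\Z_p$ if and only if $\overline{x}-t(x)\notin\Z_p$. By \eqref{eq: t}, this means $t(\overline{x})\neq t(x)$.

(ii) If $x\in\Red$, then $t(x)\neq0=t(\overline{x})$, so $Tx\in\Red$ by (i). Let $x,y\in\Red$ with $Tx=Ty$. Then $x-y=t(x)-t(y)$ is rational, so $x-y=\overline{x}-\overline{y}\in\Z_p$. By \eqref{eq: t} we get $t(x)=t(y)$, and hence $x=y$.

(iii) The index $m$ exists by Lemma \ref{lem: sep}(i), since $x\neq\overline{x}$. Whenever $t(y)=t(\overline{y})$, the conjugate of $Ty$ is $T\overline{y}$. Thus $T^n\overline{x}$ is the conjugate of $T^nx$ for all $n\leq m$, and it is enough to apply (i) to $x,Tx,\ldots,T^mx$.
\end{proof}

\begin{Theorem}\label{thm: main}
If Algorithm \eqref{alg} gives a periodic expansion of $\alpha$, then the pre-period is the least $n\geq0$ such that $x_n\in\Red$.
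\end{Theorem}
\begin{proof}
By Lemma \ref{lem: sep}(ii), $\alpha$ is a quadratic irrational, and we must show that $x_n$ is a periodic point of $T$ if and only if $x_n\in\Red$.

By Lemma \ref{lem: red}(iii) and (ii), $x_j\in\Red$ for all large $j$. If $x_n$ is a periodic point, it equals $x_j$ for arbitrarily large $j$, so $x_n\in\Red$. Conversely, let $x_n\in\Red$, and choose $h\geq n$ and $k\geq1$ with $x_{h+k}=x_h$. This says that $T^{h-n}x_{n+k}=T^{h-n}x_n$, and Lemma \ref{lem: red}(ii) gives $x_{n+k}=x_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: galois}]
The first assertion is in Lemma \ref{lem: sep}(ii). By Theorem \ref{thm: main}, the pre-period is $0$ if and only if $\alpha/p\in\Red$, that is, $|\alpha|_p\geq1$ and $|\overline{\alpha}|_p<1$.
\end{proof}

\begin{Remark}\label{rem: exact}
Theorem \ref{thm: main} and Lemma \ref{lem: red}(iii) give more. If the expansion of $\alpha$ is periodic but not purely periodic, then its pre-period is exactly $m+1$, where $m$ is the first index at which the partial quotients of $\alpha$ and $\overline{\alpha}$ differ.
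\end{Remark}

\begin{Remark}
For the switched algorithm, we divide by $p$ at the odd indices and obtain \eqref{eq: orbit} with $x_0=\alpha$. Hence a periodic switched expansion is purely periodic if and only if $\alpha\in\Red$, that is, $|\alpha|_p>1$ and $|\overline{\alpha}|_p\leq1$. This is the second Galois' Theorem of \cite[Section 3.3]{MR}.
\end{Remark}

\subsection{Pre-periods of square roots}\label{sub: sqrt}
It remains to find the first reduced point in the orbit of $\sqrt D/p$.

\begin{proof}[Proof of Theorem \ref{thm: sqrt}]
A quadratic irrational $x$ with $\overline{x}=-x$ is never reduced. For such an $x$ we have $t(\overline{x})=-t(x)$, so Lemma \ref{lem: red}(i) shows that $Tx\in\Red$ whenever $x\notin\Z_p$.

If $v_p(\sqrt D)\leq0$, this applies to $x_0=\sqrt D/p\notin\Z_p$, and the first reduced point is $x_1$. If $v_p(\sqrt D)>0$, then $b_0=0$ and $x_1=\alpha_1=\sqrt D/D\notin\Z_p$, so $x_0$ and $x_1$ are not reduced, while $x_2$ is. Theorem \ref{thm: main} gives the pre-periods $1$ and $2$. Finally, $b_1,b_2,\ldots$ are by definition the partial quotients of $\alpha_1$ under the switched algorithm.
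\end{proof}

\section{Numerical examples}\label{sec: ex}
Let $p=3$, and let $\delta\in\Q_3$ be the square root of $-2$ with $\delta\equiv4\pmod 9$. This congruence is enough to check the following computations by hand.

\begin{Example}
For $\alpha=\sqrt{-18}=3\delta$, the orbit \eqref{eq: orbit} is
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
n&0&1&2&3&4&5&6&7\\
\hline
x_n&\delta&-\frac{\delta}{6}&\frac{\delta-2}{3}&-\frac{\delta+1}{3}&\frac{\delta-2}{6}&-\frac{\delta+4}{9}&\frac{\delta-5}{9}&-\frac{\delta+4}{6}\\
\hline
c_n&0&\frac13&-\frac13&\frac13&\frac13&\frac19&-\frac19&-\frac13\\
\hline
\end{array}
\]
and $x_8=x_2$. The first reduced point is $x_2$. Multiplying $c_n$ by $3$ at the even indices, we obtain
\[\sqrt{-18}=\left[0,\frac13,\overline{-1,\frac13,1,\frac19,-\frac13,-\frac13}\right].\]
Algorithm \eqref{alg} started afresh at $1/\sqrt{-18}=-\delta/6$ would begin with $s(-\delta/6)=-\frac23$ instead of $\frac13$. So the last assertion of Theorem \ref{thm: sqrt} must refer to the switched algorithm, a point left implicit in \cite{MR}.
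\end{Example}

\begin{Example}
For $\alpha=1+\frac{3}{1+3\delta}$ we find $x_1=\frac13+\delta$ and $x_2=-\frac{\delta}{6}$, after which the orbit continues as in the table. Therefore
\[\alpha=\left[1,\frac13,1,\overline{-\frac13,1,\frac13,\frac13,-\frac19,-1}\right],\qquad\overline{\alpha}=\left[1,\frac13,-1,\ldots\right].\]
The two expansions first differ at the index $2$ and the pre-period is $3$, in agreement with Remark \ref{rem: exact}.
\end{Example}

\section{Conclusions and further research}
Algorithm \eqref{alg} and its switched version are both the iteration of the map $T$. Their two Galois' Theorems and the pre-periods of square roots all follow from Theorem \ref{thm: main}. The argument also explains why a square root of valuation zero with periodic expansion has pre-period $1$ here, but pre-period $2$ for \textit{Browkin I} \cite{BEI}. The inversion $z\mapsto1/(pz)$ exchanges the nonzero elements of $\Z_p$ with the complement of $\Z_p$. The inversion $z\mapsto1/z$ of \textit{Browkin I} does not do the same for $p\Z_p$, because it preserves the units, and this costs one more step.

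Like the theorems of \cite{MR}, our results on pre-periods assume that the expansion is periodic. By Lemma \ref{lem: red} and Theorem \ref{thm: main}, an analogue of Lagrange's Theorem holds for Algorithm \eqref{alg} if and only if every point of $\Red$ is periodic under $T$. We do not settle this question.

\end{document}
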